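\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[margin=1in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{{\N^{\N}}}
\newcommand{\Cantor}{{2^{\N}}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\w}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{{\restriction}}
\newcommand{\sset}[2]{\{\,#1 : #2\,\}}
\newcommand{\sogg}{\mathsf{S}_1(\Gamma,\Gamma)}
\newcommand{\sogo}{\mathsf{S}_1(\Gamma,\mathrm{O})}
\newcommand{\ugg}[1]{\mathsf{U}_{#1}(\Gamma,\Gamma)}
\newcommand{\id}{\mathrm{id}}

\newtheorem{thm}{Theorem}[section]
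\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cnv}[thm]{Convention}

\title[Steering generic reals]{Steering generic reals:\\[0.5cm]
Consistently, every totally imperfect Hurewicz set is a $\gamma$-set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 54D20; Secondary: 03E35, 03E17.}
\keywords{Hurewicz property, $\gamma$-set, totally imperfect set, Crown Theorem, $\sigma$-centered forcing, selection principles.}

\begin{document}

\begin{abstract}
We construct a model of $\fp=\fb$ in which a set of real numbers is a $\gamma$-set if and only if it has the Hurewicz property and no perfect subset. In this model, the conclusion of the Crown Theorem extends from unbounded towers to the largest possible class of sets. This answers two questions of Tsaban in the negative.
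\end{abstract}

\maketitle

\section{Preface}

A $\gamma$-set of real numbers has the Hurewicz property and contains no perfect set. We prove that the converse is consistent (Theorem~\ref{thm:main}).

The Crown Theorem of Orenshtein and Tsaban produces $\gamma$-sets from unbounded towers, when $\fp=\fb$. Chodounsk\'y, Repov\v{s} and Zdomskyy~\cite{CRZ} proved that, consistently, its conclusion holds for every set of cardinality $\aleph_1=\fb$ whose finite powers are all Hurewicz. We remove both the hypothesis on the powers and the bound on the cardinality, keeping only the necessary condition that there is no perfect subset. As a result, the infinite hierarchy of properties that Tsaban~\cite{OoI} separates under the hypothesis $\fb=\fc$ may consist of a single property under the hypothesis $\fp=\fb$. Unlike the Crown Theorem, our theorem is a consistency result. This is unavoidable, since its assertion fails when $\fp<\fb$ and when $\fb=\fc$.

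We introduce one tool for each hypothesis that is removed. The first is a ZFC separation theorem for finite powers of Hurewicz sets (Section~\ref{sec:cubes}). The second is a property of forcing notions, preserved by finite support iterations, that allows us to steer a new real alternately towards and away from a countable ground model set (Sections~\ref{sec:steer} and~\ref{sec:large}). The comments that end the sections describe related work and the origins of the ideas that we borrow.

\section{A hierarchy of covering properties}
\label{sec:hier}

\subsection{The properties}
Let $\N=\{1,2,\dotsc\}$. \emph{Almost all} means all but finitely many, and $\liminf_n U_n$ is the set of points that lie in $U_n$ for almost all $n$. A subset of $\NN$ is \emph{bounded} if it is bounded with respect to eventual dominance $\le^*$. The cardinals $\fp\le\fb\le\fd\le\fc$ have their usual meanings.

\begin{defn}
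A space $X$ is \emph{Hurewicz} if for all open covers $\cU_1,\cU_2,\dotsc$ of $X$ there are finite sets $\cF_n\sub\cU_n$ with $X\sub\liminf_n\bigcup\cF_n$. It is \emph{totally imperfect} if it contains no copy of the Cantor space $\Cantor$.
\end{defn}

A totally imperfect set of real numbers contains no interval, and thus embeds in the Cantor space. The Hurewicz property is preserved by continuous images, countable unions, and products with $\sigma$-compact spaces. We need two characterizations, due to Hurewicz and Rec\l{}aw~\cite{Rec}, and to Just, Miller, Scheepers and Szeptycki~\cite[Theorem~5.7]{JMSS}.

\begin{lem}
\label{lem:hur}
For a set $X\sub(\Cantor)^k$, the following assertions are equivalent:
\begin{enumerate}
\item The set $X$ is Hurewicz.
\item All continuous images of $X$ in $\NN$ are bounded.
\item For each $G_\delta$ set $G\supseteq X$, there is a $\sigma$-compact set $F$ with $X\sub F\sub G$.
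\end{enumerate}
\end{lem}

\begin{defn}
Let $\cU$ be an open cover of $X$, no member of which contains $X$. It is an \emph{$\w$-cover} if each finite subset of $X$ lies in one of its members. It is \emph{point-cofinite} if it is infinite and each point of $X$ lies in almost all of its members. The set $X$ is a \emph{$\gamma$-set} if each of its $\w$-covers has a point-cofinite subcover.
\end{defn}

For sets of real numbers, every $\w$-cover contains a countable $\w$-cover~\cite{GN}.

\begin{defn}
Each of the following properties of $X$ requires a selection from every sequence $\cU_1,\cU_2,\dotsc$ of point-cofinite covers of $X$.
\begin{enumerate}
\item $\sogg$: There are sets $U_n\in\cU_n$ with $X\sub\liminf_n U_n$.
\item $\sogo$: There are sets $U_n\in\cU_n$ with $X\sub\bigcup_n U_n$.
\item $\ugg{f}$, for $f\in\NN$: There are an infinite set $I\sub\N$ and sets $\cF_n\sub\cU_n$ with $|\cF_n|\le f(n)$, such that $X\sub\liminf_{n\in I}\bigcup\cF_n$.
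\end{enumerate}
We use the last property for constant functions and for the identity function $\id$.
\end{defn}

The definition of $\ugg{f}$ in~\cite{OoI} excludes covers with finite subcovers. Including them makes no difference for noncompact sets of real numbers, and prevents compact sets from having the property vacuously. The following implications are known (\cite{GN}, \cite[Theorem~2.3]{JMSS}, \cite[Section~3]{MHP}; see also~\cite[Sections~7 and~8]{OoI}):
\begin{equation}
\label{eq:chain}
\begin{gathered}
\gamma\text{-set}\longrightarrow\sogg\longrightarrow\ugg{2}\longrightarrow\ugg{3}\longrightarrow\dotsb\longrightarrow\ugg{\id}\\
\longrightarrow\text{Hurewicz and }\sogo\longrightarrow\text{Hurewicz and totally imperfect}.
\end{gathered}
\end{equation}

\subsection{The Crown Theorem and two problems}
Identify subsets of $\N$ with points of the Cantor space, and infinite subsets also with their increasing enumerations. Let $\mathrm{Fin}$ be the family of finite subsets of $\N$. A \emph{$\fp$-tower} is a $\sub^*$-decreasing sequence, of length $\fp$, of infinite subsets of $\N$. Unbounded $\fp$-towers exist exactly when $\fp=\fb$. The following result~\cite[Theorem~3.6]{OT} is the Crown Theorem of~\cite[Section~8]{OoI}.

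\begin{thm}[Orenshtein--Tsaban]
If $T$ is an unbounded $\fp$-tower, then $T\cup\mathrm{Fin}$ is a $\gamma$-set.
\end{thm}

In the opposite direction, Tsaban~\cite[Sections~9 and~10]{OoI} proved that if $\fb=\fc$, then the properties in~\eqref{eq:chain}, from $\sogg$ to ``Hurewicz and $\sogo$'', are pairwise distinct. He raised the following problems~\cite[Section~9.4]{OoI}.

\begin{prob}[Tsaban]
\label{prb:pb}
Does the hypothesis $\fp=\fb$ provide sets of real numbers that separate these properties?
\end{prob}

\begin{prob}[Tsaban]
\label{prb:zfc}
Is there, in ZFC, an $\sogg$ set of real numbers that is not a $\gamma$-set?
\end{prob}

\subsection{Comments for Section~\ref{sec:hier}}
The closest earlier result is due to Chodounsk\'y, Repov\v{s} and Zdomskyy~\cite[Theorem~4.3]{CRZ}: Consistently, $\fb=\aleph_1$ and every Tychonoff space of cardinality $\aleph_1$ that is Hurewicz in all finite powers is a $\gamma$-space. This leaves two possible sources of examples for the above problems: sets with non-Hurewicz powers, and sets of larger cardinality. For instance, under the Continuum Hypothesis there are two $\gamma$-sets whose product is not Hurewicz~\cite{MTZ}. Their disjoint union is $\sogg$, and its square is not Hurewicz.

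Under the Continuum Hypothesis, the last implication in~\eqref{eq:chain} is strict, too. This was proved by Szewczak, Weiss and Zdomskyy~\cite[Section~2]{SWZ}.

\section{Covering by cubes}
\label{sec:cubes}

\subsection{Selecting cubes}
The powers of a Hurewicz set need not be Hurewicz. Nevertheless, they satisfy a selection principle for covers by cubes.

\begin{lem}
\label{lem:group}
Let $W\sub\Cantor$ be Hurewicz, and let $U_{n,m}$ be open sets with $W\sub\liminf_m U_{n,m}$ for all $n$. There are partitions $\cP_1,\cP_2,\dotsc$ of $\N$ into finite intervals such that each point of $W$ lies in $\bigcup_{m\in I}U_{n,m}$ for almost all pairs $(n,I)$ with $I\in\cP_n$.
\end{lem}
\begin{proof}
For each pair $(n,i)$, the family $\sset{U_{n,m}}{m\ge i}$ covers $W$. Apply the Hurewicz property to these countably many covers. We obtain numbers $e(n,i)>i$ such that each point of $W$ lies in $\bigcup_{i\le m<e(n,i)}U_{n,m}$ for almost all pairs $(n,i)$. Let $\cP_n$ consist of the intervals $[i_l,i_{l+1})$, where $i_1:=1$ and $i_{l+1}:=e(n,i_l)$.
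\end{proof}

\begin{lem}
\label{lem:cube}
Let $W\sub\Cantor$ be Hurewicz, and $k\in\N$. For each $n$, let $K_n\sub\Cantor$ be closed, and let $C_{n,1},C_{n,2},\dotsc$ be clopen sets with $W\cap K_n\sub\liminf_m C_{n,m}$. There are clopen sets $D_1,D_2,\dotsc$ such that:
\begin{enumerate}
\item $(D_n)^k\sub\bigcup_m (C_{n,m})^k$ for all $n$.
\item For each point $w\in W$ and almost all $n$, if $w\in K_n$ then $w\in D_n$.
\end{enumerate}
\end{lem}
\begin{proof}
For a finite interval $J$, let $C_{n,J}:=\bigcap_{m\in J}C_{n,m}$. We define increasingly coarse interval partitions $\cP_n^0,\dotsc,\cP_n^k$ of $\N$, for all $n$ simultaneously. Let $\cP_n^0$ be the partition into singletons. Given the partitions $\cP_n^{j-1}$, apply Lemma~\ref{lem:group} to the open sets
\[
(\Cantor\sm K_n)\cup C_{n,J}\qquad(J\in\cP_n^{j-1}),
\]
listed in the order of the intervals $J$. Merging the intervals accordingly, we obtain partitions $\cP_n^j$. Say that a point $y$ is \emph{caught} at an interval $I\in\cP_n^j$ if $y\in C_{n,J}$ for some interval $J\in\cP_n^{j-1}$ with $J\sub I$. For each point $w\in W$, there are only finitely many triples $(n,j,I)$ such that $w\in K_n$ and $w$ is not caught at $I\in\cP_n^j$.

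Let $I_n$ be the first interval of $\cP_n^k$. Let $D_n$ be the set of points that, for each $j=1,\dotsc,k$, are caught at all intervals $I\in\cP_n^j$ with $I\sub I_n$. This set is clopen, and (2) holds.

Let $y_1,\dotsc,y_k\in D_n$, and $J_k:=I_n$. For $j=k,\dotsc,1$, the point $y_j$ is caught at $J_j\in\cP_n^j$, and we choose an interval $J_{j-1}\in\cP_n^{j-1}$ with $J_{j-1}\sub J_j$ and $y_j\in C_{n,J_{j-1}}$. The last interval is a singleton $J_0=\{m\}$. Since $m$ belongs to all chosen intervals, we have $y_1,\dotsc,y_k\in C_{n,m}$.
\end{proof}

\begin{thm}
\label{thm:sep}
Let $W\sub H\sub\Cantor$, where $W$ is Hurewicz and $H$ is $F_{\sigma\delta}$. For each $k$ and each $G_\delta$ set $G\supseteq H^k$, there is a $\sigma$-compact set $F\supseteq W$ with $F^k\sub G$.
\end{thm}
\begin{proof}
Write $H=\bigcap_n\bigcup_m K_{n,m}$, where the sets $K_{n,m}$ are compact and increase with $m$. Fix an open set $O\supseteq H^k$. Call a closed set $K\sub\Cantor$ \emph{good} if there are clopen sets $C_1,C_2,\dotsc$, with $(C_m)^k\sub O$ for all $m$, such that $W\cap K\sub\liminf_m C_m$. We make two observations.

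If $K^k\sub O$, then $K$ is good. Indeed, by compactness, some clopen set $C\supseteq K$ has $C^k\sub O$.

If, for some $n$, all sets $K\cap K_{n,m}$ ($m\in\N$) are good, then $K$ is good. Indeed, apply Lemma~\ref{lem:cube} to these closed sets and the sequences witnessing that they are good. We obtain clopen sets $D_m$ with $(D_m)^k\sub O$. A point of $W\cap K$ lies in $K\cap K_{n,m}$ for almost all $m$, and thus in $D_m$ for almost all $m$.

Suppose that $\Cantor$ is not good. By the second observation, there are numbers $m_1,m_2,\dotsc$ such that no set $L_n:=K_{1,m_1}\cap\dotsb\cap K_{n,m_n}$ is good. We have $\bigcap_n (L_n)^k\sub H^k\sub O$. By compactness, $(L_n)^k\sub O$ for some $n$, contradicting the first observation. Thus, $\Cantor$ is good.

Write $G=\bigcap_n O_n$, a decreasing intersection of open sets. We have proved that for each $n$ there are clopen sets $C_{n,m}$ with $(C_{n,m})^k\sub O_n$ and $W\sub\liminf_m C_{n,m}$. Lemma~\ref{lem:cube}, with all closed sets equal to $\Cantor$, provides clopen sets $D_n$ with $(D_n)^k\sub O_n$ and $W\sub F:=\liminf_n D_n$. The set $F$ is $\sigma$-compact, and $F^k\sub\liminf_n O_n=G$.
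\end{proof}

\subsection{Enlarging a Hurewicz set}
We now repair the powers of a Hurewicz set by adding points, without leaving prescribed open sets.

\begin{defn}
A family $\cO$ of open subsets of $\Cantor$ is \emph{countably determined} if, for each $k$, every Borel set $A\sub(\Cantor)^k$ that is disjoint from $(\bigcap\cO)^k$ is disjoint from $(\bigcap\cO')^k$ for some countable family $\cO'\sub\cO$. The intersection of the empty family is $\Cantor$.
\end{defn}

\begin{prop}
\label{prp:hull}
Assume the Continuum Hypothesis. Let $\cO$ be a countably determined family, and $W\sub\bigcap\cO$ be Hurewicz. There is a set $Y$, Hurewicz in all finite powers, with $W\sub Y\sub\bigcap\cO$.
\end{prop}
\begin{proof}
Let $S:=\bigcap\cO$. Let $(k_\xi,G_\xi)$, for $\xi<\w_1$, list all pairs $(k,G)$ where $G$ is a $G_\delta$ subset of $(\Cantor)^k$. We choose finite sets $E_\xi$ and $\sigma$-compact sets $F_\xi$ by recursion. Writing
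\[
Y_\xi:=W\cup\bigcup_{\eta<\xi}E_\eta,\qquad H_\xi:=\bigcap_{\eta<\xi}F_\eta,
\]
we require that:
\begin{enumerate}
\item $E_\xi\sub S\cap H_\xi$ and $Y_\xi\cup E_\xi\sub F_\xi$.
\item $(E_\xi)^{k_\xi}\not\sub G_\xi$ or $(F_\xi)^{k_\xi}\sub G_\xi$.
\end{enumerate}

Consider step $\xi$, and let $k:=k_\xi$. The set $Y_\xi$ is Hurewicz, the set $H_\xi$ is $F_{\sigma\delta}$, and by the earlier instances of (1), we have $Y_\xi\sub S\cap H_\xi$.

If there is a point in $(S\cap H_\xi)^k\sm G_\xi$, let $E_\xi$ be the set of its coordinates, and $F_\xi:=\Cantor$. Otherwise, the Borel set $(H_\xi)^k\sm G_\xi$ is disjoint from $S^k$. There is then a countable family $\cO'\sub\cO$ such that the $F_{\sigma\delta}$ set $H:=H_\xi\cap\bigcap\cO'$ has $H^k\sub G_\xi$. Since $Y_\xi\sub H$, Theorem~\ref{thm:sep} provides a $\sigma$-compact set $F_\xi\supseteq Y_\xi$ with $(F_\xi)^k\sub G_\xi$. Let $E_\xi:=\emptyset$.

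Let $Y:=\bigcup_{\xi<\w_1}Y_\xi$. By (1), we have $Y\sub S\cap F_\xi$ for all $\xi$. If $Y^{k_\xi}\sub G_\xi$, then the first alternative in (2) fails, and thus $Y^{k_\xi}\sub(F_\xi)^{k_\xi}\sub G_\xi$. Apply Lemma~\ref{lem:hur}.
\end{proof}

\subsection{Comments for Section~\ref{sec:cubes}}
In the proof of Theorem~\ref{thm:sep}, Lemma~\ref{lem:cube} handles increasing unions. Jordan's theorem on increasing unions of $\sogg$ spaces~\cite[Theorem~7]{Jordan} has this role in Tsaban's proof of the Crown Theorem~\cite[Section~8]{OoI}. The Hurewicz property suffices here because the selected cubes need not belong to the given covers. Recursions that either leave a given $G_\delta$ set or commit to an $F_\sigma$ subset of it are a known way to construct Hurewicz sets; see~\cite[Theorem~2.1]{SWZ}. Theorem~\ref{thm:sep} makes such a recursion possible for all finite powers.

\section{Steering generic reals}
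\label{sec:steer}

\begin{cnv}
Stronger conditions are smaller. Open sets, closed sets and continuous maps are identified with their codes, and are reinterpreted in larger models. Arbitrary sets of real numbers are not reinterpreted.
\end{cnv}

\subsection{Steerable forcing notions}
For a point $x\in 2^{\N^d}$, let $x\rest n$ be its restriction to $\{1,\dotsc,n\}^d$. We identify a sequence $Q=(q_1,q_2,\dotsc)$ in $2^{\N^d}$ with the point of $2^{\N^{d+1}}$ given by $Q(i,\cdot)=q_i$.

\begin{defn}
\label{dfn:control}
Let $x\in 2^{\N^d}$, $Q=(q_1,q_2,\dotsc)$ be a sequence in $2^{\N^d}$, and $f,g\in\NN$. The pair $(Q,g)$ \emph{controls} the pair $(x,f)$ on a finite set $B\sub\N$ if:
\begin{enumerate}
\item $f(b)\le g(b)$ for all $b\in B$.
\item If $b<c$ are consecutive elements of $B$ and $g(b)\le c$, then $x\rest c=q_i\rest c$ for some $i\le g(b)$.
\end{enumerate}
\end{defn}

Control persists when the function $g$ is increased pointwise. It is also transitive, in the following sense. For a sequence $R=(r_1,r_2,\dotsc)$ in $2^{\N^{d+1}}$, let $R^\flat$ be a sequence listing all points $r_j(i,\cdot)\in 2^{\N^d}$, according to a fixed enumeration of the pairs $(i,j)$. For $h\in\NN$, fix a function $h^\flat\ge h$ such that, for each $b$, the pairs with $i,j\le h(b)$ are among the first $h^\flat(b)$ pairs.

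\begin{lem}
\label{lem:trans}
If $(Q,g)$ controls $(x,f)$ on $B$, and $(R,h)$ controls $(Q,g)$ on $B$, then $(R^\flat,h^\flat)$ controls $(x,f)$ on $B$.
\end{lem}
\begin{proof}
On the set $B$, we have $f\le g\le h\le h^\flat$. Let $b<c$ be consecutive in $B$, with $h^\flat(b)\le c$. There are $i\le g(b)$ and $j\le h(b)$ with $x\rest c=q_i\rest c$ and $Q\rest c=r_j\rest c$. Since $i\le c$, we have $x\rest c=r_j(i,\cdot)\rest c$. Since $i,j\le h(b)$, the point $r_j(i,\cdot)$ is among the first $h^\flat(b)$ terms of $R^\flat$.
\end{proof}

\begin{defn}
Let $\bbP$ be a forcing notion, and $\dot x,\dot f$ be names for elements of $2^{\N^d}$ and $\NN$, respectively. The objects $Q$, $g$ and $D$ below belong to the ground model.
\begin{enumerate}
\item A function $g$ is an \emph{$(\dot x,Q,\dot f)$-rate} for a condition $p$ if, for each finite set $B\sub\N$, some extension of $p$ forces that $(Q,g)$ controls $(\dot x,\dot f)$ on $B$.
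\item A sequence $Q$ is \emph{suitable} for $\dot x$ if, for each name $\dot f$, there is a countable set $D\sub\NN$ that contains an $(\dot x,Q,\dot f)$-rate for every condition.
\item The forcing notion $\bbP$ is \emph{steerable} if, for each $d$, every name for an element of $2^{\N^d}$ has a suitable sequence.
\end{enumerate}
\end{defn}

A rate for an extension of $p$ is a rate for $p$, so in (2) it suffices to consider a dense set of conditions. If $Q$ is suitable for $\dot x$, then so is every sequence $Q'$ that includes all terms of $Q$: Replace each rate $g$ by a function $g'\ge g$ such that, for each $b$, the points $q_1,\dotsc,q_{g(b)}$ are among the first $g'(b)$ terms of $Q'$.

\begin{prop}
\label{prp:cons}
Let $V[G]$ be an extension of $V$ by a steerable forcing notion.
\begin{enumerate}
\item Every set $Z\sub\NN$ that belongs to $V$ and is unbounded there remains unbounded in $V[G]$.
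\item For each point $x\in\Cantor$ in $V[G]\sm V$, there is a continuous map $\pi\colon\Cantor\to\Cantor$, coded in $V$, such that $\pi(x)$ is a Cohen real over $V$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Given a name $\dot f$, take any name $\dot x$, a suitable sequence for it, and a countable set $D$ of rates. Let $g^*$ be a $\le^*$-bound of $D$, and pick $z\in Z$ with $z\not\le^* g^*$. Let $p$ be a condition, with a rate $g\in D$. There are arbitrarily large $b$ with $g(b)<z(b)$. For each such $b$, taking $B=\{b\}$, we find an extension of $p$ forcing that $\dot f(b)<z(b)$. Thus, it is forced that $z\not\le^*\dot f$.

(2) Let $\dot x$ be a name for $x$, and $Q=(q_1,q_2,\dotsc)$ be suitable for $\dot x$. Take a name $\dot f$ for which it is forced that, if $\dot x\notin V$, then
\[
\dot f(b)=\min\sset{m}{\dot x\rest m\neq q_i\rest m\text{ for all }i\le b}
\]
for all $b$. Let $D$ be a countable set of rates for these names, and $g^*$ be a $\le^*$-bound of $D$. Choose numbers $n_1<n_2<\dotsb$ with $g^*(n_l)\le n_{l+1}$ for all $l$. Define a continuous map $\pi\colon\Cantor\to\Cantor$ by
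\[
\pi(z)(j)=1\iff z\rest n_{3j}=q_i\rest n_{3j}\text{ for some }i\le n_{3j-1}.
\]

Let $p$ force that $\dot x\notin V$, and let $N$ be a closed nowhere dense set coded in $V$. It suffices to find an extension of $p$ forcing that $\pi(\dot x)\notin N$. Take a rate $g\in D$ for $p$, and a number $j_0$ with $g(n_l)\le n_{l+1}$ for all $l\ge 3j_0-2$. As $N$ is nowhere dense, there are $j_1\ge j_0$ and a function $\sigma\colon\{j_0,\dotsc,j_1\}\to\{0,1\}$ such that no element of $N$ extends $\sigma$. Let
\[
B:=\sset{n_{3j-2},\,n_{3j}}{\sigma(j)=1}\cup\sset{n_{3j-1}}{\sigma(j)=0},
\]
and let $p'\le p$ force that $(Q,g)$ controls $(\dot x,\dot f)$ on $B$.

If $\sigma(j)=1$, then $n_{3j-2}$ and $n_{3j}$ are consecutive in $B$, and $g(n_{3j-2})\le n_{3j-1}<n_{3j}$. Thus, $p'$ forces that $\pi(\dot x)(j)=1$. If $\sigma(j)=0$, then $p'$ forces that $\dot f(n_{3j-1})\le g(n_{3j-1})\le n_{3j}$, and thus that $\pi(\dot x)(j)=0$. It follows that $p'$ forces that $\pi(\dot x)$ extends $\sigma$.
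\end{proof}

\subsection{Limit points}
A set of conditions is \emph{centered} if each of its finite subsets has a common extension. A forcing notion is \emph{$\sigma$-centered} if it is a countable union of centered sets.

\begin{defn}
For a name $\dot x$ for an element of $2^{\N^d}$ and a condition $p$, let $T(\dot x,p)$ be the set of points $z\in 2^{\N^d}$ such that, for each $n$, some extension of $p$ forces that $\dot x\rest n=z\rest n$.
\end{defn}

The set $T(\dot x,p)$ is nonempty and compact, and it shrinks when $p$ is extended.

\begin{lem}\mbox{}
\label{lem:limit}
\begin{enumerate}
\item If $K$ is a closed set coded in the ground model, and $p$ forces that $\dot x\in K$, then $T(\dot x,p)\sub K$.
\item If $p$ forces that $\dot x$ is not in the ground model, then $T(\dot x,p)$ is perfect.
\item For each centered set $P$, there is a point that belongs to $T(\dot x,p)$ for all $p\in P$.
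\end{enumerate}
\end{lem}
\begin{proof}
(1) Every neighborhood of a point of $T(\dot x,p)$ meets $K$.

(2) If $z$ is isolated in $T(\dot x,p)$, then some extension $p'\le p$ has $T(\dot x,p')=\{z\}$, and it forces that $\dot x=z$.

(3) These compact sets have the finite intersection property.
\end{proof}

We call a point as in (3) a \emph{limit} of $\dot x$ along $P$.

\begin{lem}
\label{lem:rate}
Let $\bbP=\bigcup_i P_i$, where the sets $P_i$ are centered. Let $q_i$ be a limit of $\dot x$ along $P_i$, and $Q:=(q_1,q_2,\dotsc)$. For each name $\dot f$, every condition $p$ has an $(\dot x,Q,\dot f)$-rate.
\end{lem}
\begin{proof}
We choose conditions $p_B$ and numbers $i_B$ with $p_B\in P_{i_B}$, for all finite sets $B\sub\N$, and numbers $v_B$ for the nonempty ones. Let $p_\emptyset:=p$. Let $B'=B\cup\{c\}$, where $c$ is greater than all elements of $B$. Since $q_{i_B}\in T(\dot x,p_B)$, we can choose $p_{B'}$ and $v_{B'}$ with
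\begin{equation}
\label{eq:step}
p_{B'}\le p_B,\qquad p_{B'}\Vdash \dot x\rest c=q_{i_B}\rest c\ \text{ and }\ \dot f(c)=v_{B'}.
\end{equation}
Only finitely many sets have a given maximum, so we may define
\begin{equation}
\label{eq:rate}
g(b):=\max\sset{i_B,\,v_B}{\max B=b}.
\end{equation}
Each condition $p_B$ extends the conditions assigned to the initial segments of $B$. Thus, it forces that $(Q,g)$ controls $(\dot x,\dot f)$ on $B$.
\end{proof}

To prove that a $\sigma$-centered forcing notion is steerable, it remains to choose these rates from a bounded set. This is where the Hurewicz property enters.

\subsection{Generic point-cofinite covers}

\begin{defn}
Let $Y\sub\Cantor$. The conditions of the forcing notion $\bbH(Y)$ are the pairs $(s,E)$, where the \emph{stem} $s$ is a finite sequence of clopen subsets of $\Cantor$, and $E\sub Y$ is finite. We have $(t,E')\le(s,E)$ if $t$ extends $s$, $E'\supseteq E$, and every term of $t$ beyond $s$ contains $E$.
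\end{defn}

The conditions with a given stem form a centered set, so $\bbH(Y)$ is $\sigma$-centered. The forcing notion $\bbH(\emptyset)$ is Cohen forcing.

\begin{lem}
\label{lem:generic}
Let $C_1,C_2,\dotsc$ be the generic sequence of clopen sets added by $\bbH(Y)$.
\begin{enumerate}
\item $Y\sub\liminf_n C_n$.
\item Let $\cU$ be a ground model family of open sets such that each finite subset of $Y$ lies in a member of $\cU$. For infinitely many $n$, the set $C_n$ is contained in a member of $\cU$.
\end{enumerate}
\end{lem}
\begin{proof}
Both assertions follow by density. Given a condition $(s,E)$, we can add any point of $Y$ to $E$. We can also append to $s$ a clopen set that contains $E$ and is contained in a member of $\cU$.
\end{proof}

\begin{prop}
\label{prp:HY}
If a set $Y\sub\Cantor$ is Hurewicz in all finite powers, then $\bbH(Y)$ is steerable.
\end{prop}
\begin{proof}
Enumerate the stems, and let $P_i$ be the set of conditions with the $i$-th stem. Given $\dot x$, take $Q$ as in Lemma~\ref{lem:rate}. Let $\dot f$ be given. That lemma provides rates for the countably many conditions $(s,\emptyset)$. Thus, it suffices to fix a stem $s$ and a number $k$, and find countably many functions that include rates for all conditions
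\[
p^y:=(s,\{y_1,\dotsc,y_k\}),\qquad y=(y_1,\dotsc,y_k)\in Y^k.
\]

We carry out the recursion~\eqref{eq:step} for all conditions $p^y$ simultaneously, so that
\[
p^y_B=\bigl(s_B(y),\,E_B(y)\cup\{y_1,\dotsc,y_k\}\bigr),
\]
and the stem $s_B(y)$, the finite set $E_B(y)$ and the number $v_B(y)$ are locally constant functions of $y$. The index $i_B(y)$ of the stem is then locally constant, too. Begin with $s_\emptyset(y):=s$ and $E_\emptyset(y):=\emptyset$.

Consider the step from $B$ to $B'=B\cup\{c\}$. For each $y\in Y^k$, take a condition $(t^y,E^y)\le p^y_B$ and a number $v^y$ such that this condition forces that $\dot x\rest c=q_{i_B(y)}\rest c$ and $\dot f(c)=v^y$. Let $N_y$ be the set of points $z\in Y^k$ such that $s_B(z)=s_B(y)$, $E_B(z)=E_B(y)$, and every term of $t^y$ beyond $s_B(y)$ contains $z_1,\dotsc,z_k$. This is an open neighborhood of $y$ in $Y^k$. For $z\in N_y$, the condition
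\[
(t^y,\,E^y\cup\{z_1,\dotsc,z_k\})
\]
extends both $(t^y,E^y)$ and $p^z_B$. Partition $Y^k$ into relatively clopen sets, each contained in some set $N_y$. On each piece, let $s_{B'}$, $E_{B'}$ and $v_{B'}$ have the constant values $t^y$, $E^y$ and $v^y$, for one such $y$. This completes the step.

The rate $g^y$ for $p^y$, defined by~\eqref{eq:rate}, depends continuously on $y$. Since $Y^k$ is Hurewicz, the functions $g^y$ have a common $\le^*$-bound $g$. Each $g^y$ is pointwise below a finite modification of $g$, and this modification is a rate for $p^y$.
\end{proof}

\subsection{Iterations}
For a finite support iteration $(\bbP_\alpha)_{\alpha\le\w_2}$, let $V_\alpha$ be the extension by $\bbP_\alpha$. For $\beta\le\alpha$, let $\bbP_{\beta\alpha}\in V_\beta$ be the part of the iteration that leads from $V_\beta$ to $V_\alpha$. We use the standard fact that a finite support iteration of $\sigma$-centered forcing notions, of length smaller than $\fc^+$, is $\sigma$-centered (see~\cite{Tall}). Thus, if all iterands are $\sigma$-centered, then $\bbP_{\beta\alpha}$ is $\sigma$-centered in $V_\beta$ for $\beta\le\alpha<\w_2$.

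\begin{thm}
\label{thm:iter}
Let $(\bbP_\alpha)_{\alpha\le\w_2}$ be a finite support iteration whose iterands are forced to be $\sigma$-centered and steerable. For all $\beta\le\alpha<\w_2$, the forcing notion $\bbP_{\beta\alpha}$ is steerable in $V_\beta$.
\end{thm}
\begin{proof}
We use induction on $\alpha$, for all $\beta$ simultaneously. The case $\alpha=\beta$ is trivial. Taking $V_\beta$ as the ground model, we may assume that $\beta=0<\alpha$. Fix a $\bbP_\alpha$-name $\dot x$ for an element of $2^{\N^d}$.

We begin with an observation common to all cases. Let $\eta<\alpha$, and let $\dot Q$ be a $\bbP_\eta$-name for a sequence in $2^{\N^d}$, that is, for an element of $2^{\N^{d+1}}$. By the induction hypothesis, some sequence $R$ is suitable for $\dot Q$. For each $\bbP_\eta$-name $\dot g$, fix a countable set $D(\dot g)$ that contains a $(\dot Q,R,\dot g)$-rate for every condition of $\bbP_\eta$.
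\begin{itemize}
\item[$(*)$] Let $p\in\bbP_\alpha$. Suppose that $p\rest\eta$ forces that $\dot g$ is an $(\dot x,\dot Q,\dot f)$-rate for the tail of $p$ in $\bbP_{\eta\alpha}$. Then, for some $h\in D(\dot g)$, the function $h^\flat$ is an $(\dot x,R^\flat,\dot f)$-rate for $p$.
\end{itemize}
Indeed, let $h\in D(\dot g)$ be a rate for $p\rest\eta$. Given a finite set $B$, extend $p\rest\eta$ to force that $(R,h)$ controls $(\dot Q,\dot g)$ on $B$. Then extend the tail to force that $(\dot Q,\dot g)$ controls $(\dot x,\dot f)$ on $B$, and apply Lemma~\ref{lem:trans}.
\begin{itemize}
\item[$(**)$] If $\bbP_\eta$ forces that $\dot Q$ is suitable for $\dot x$ in $\bbP_{\eta\alpha}$, then $R^\flat$ is suitable for $\dot x$.
\end{itemize}
Indeed, given $\dot f$, let $\dot g_1,\dot g_2,\dotsc$ be $\bbP_\eta$-names listing a countable set of rates for $\bbP_{\eta\alpha}$. For densely many $p\in\bbP_\alpha$, there is $n$ such that $p\rest\eta$ forces that $\dot g_n$ is a rate for the tail of $p$. By $(*)$, the countable set $\sset{h^\flat}{h\in\bigcup_n D(\dot g_n)}$ is as required.

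\emph{Case 1: $\alpha=\eta+1$.} The last iterand is steerable, and $(**)$ applies.

\emph{Case 2: $\alpha$ is a limit ordinal of uncountable cofinality.} By the countable chain condition, we may assume that $\dot x$ is a $\bbP_\eta$-name for some $\eta<\alpha$. Work in $V_\eta$, and let $x$ be its value. By $(**)$, it suffices to show that the constant sequence $(x,x,\dotsc)$ is suitable for $x$ in $\bbP_{\eta\alpha}$. For this sequence, Definition~\ref{dfn:control}(2) holds automatically. Every $\bbP_{\eta\alpha}$-name $\dot f$ is equivalent to a $\bbP_{\eta\zeta}$-name, for some $\zeta$ with $\eta\le\zeta<\alpha$. As $\bbP_{\eta\zeta}$ is steerable, a countable set contains rates for all of its conditions, with respect to $x$, some sequence, and $\dot f$. These are also rates with respect to the constant sequence. Finally, for $p\in\bbP_{\eta\alpha}$, a rate for $p\rest\zeta$ is a rate for $p$.

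\emph{Case 3: $\alpha$ is the limit of ordinals $\eta_1<\eta_2<\dotsb$.} In $V_{\eta_n}$, the forcing notion $\bbP_{\eta_n\alpha}$ is $\sigma$-centered. Let $\dot Q_n$ name a sequence of limits of $\dot x$, as in Lemma~\ref{lem:rate}. Let $R_n$ be suitable for $\dot Q_n$, and denote the corresponding countable sets by $D_n(\dot g)$. Let $Q$ list the terms of all sequences $R_n^\flat$. We show that $Q$ is suitable for $\dot x$.

Given $\dot f$, Lemma~\ref{lem:rate} provides a $\bbP_{\eta_n}$-name $\dot g_n$ for an $(\dot x,\dot Q_n,\dot f)$-rate for the trivial condition of $\bbP_{\eta_n\alpha}$. Let $p\in\bbP_\alpha$. Since its support is finite, its tail from some $\eta_n$ on is trivial. By $(*)$, it has an $(\dot x,R_n^\flat,\dot f)$-rate $h^\flat$ with $h\in D_n(\dot g_n)$. Increasing $h^\flat$, in a way that depends only on $n$ and $h$, we obtain an $(\dot x,Q,\dot f)$-rate for $p$. Only countably many functions arise.
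\end{proof}

\subsection{Comments for Section~\ref{sec:steer}}
The forcing notion $\bbH(Y)$ is the usual one for adding a point-cofinite subcover, applied to the family of all clopen sets. It is a form of Mathias forcing with a filter. Chodounsk\'y, Repov\v{s} and Zdomskyy~\cite[Theorem~1.4]{CRZ} proved that Mathias forcing with a filter preserves all unbounded sets exactly when the filter is Hurewicz. Proposition~\ref{prp:HY} develops their idea.

Limits along centered sets come from the classical proof that $\sigma$-centered forcing adds no random reals~\cite[Section~6.5]{BJ}. Preserving a property by assigning countably many ground model objects to each name is an idea of Judah and Shelah~\cite{JS}. In our setting, it is essential that the sequence $Q$ is chosen before the name $\dot f$, since in Proposition~\ref{prp:cons}(2) this name measures the distance from $Q$.

\section{Large Hurewicz sets}
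\label{sec:large}

\subsection{The setting}

\begin{cnv}
\label{cnv:iter}
The ground model satisfies the Generalized Continuum Hypothesis. An ordinal is \emph{active} if it is of the form $\eta+\w_1$. We consider a finite support iteration $(\bbP_\alpha)_{\alpha\le\w_2}$ of $\sigma$-centered steerable forcing notions of cardinality at most $\aleph_1$, with Cohen forcing at all stages that are not active.
\end{cnv}

By the usual counting of names, the Continuum Hypothesis holds in $V_\alpha$ for $\alpha<\w_2$, and $\fc=\aleph_2$ in $V_{\w_2}$. If $\alpha$ has uncountable cofinality, then each real of $V_\alpha$ appears at an earlier stage. Each set of at most $\aleph_1$ reals in $V_{\w_2}$ belongs to some $V_\alpha$ with $\alpha<\w_2$.

\begin{lem}
\label{lem:reflect}
In $V_{\w_2}$, let $\Phi$ be a partial function from reals to reals. There are arbitrarily large ordinals $\delta<\w_2$ that are not active, such that $\Phi(r)\in V_\delta$ for all $r\in V_\delta$ in the domain of $\Phi$.
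\end{lem}
\begin{proof}
Beginning with any ordinal below $\w_2$, choose an increasing sequence $(\eta_\xi)_{\xi<\w_1}$ in $\w_2$ such that $\eta_\xi+\w_1\le\eta_{\xi+1}$ and $\Phi$ maps the reals of $V_{\eta_\xi}$ into $V_{\eta_{\xi+1}}$. Let $\delta$ be its supremum.
\end{proof}

\subsection{Continuous images}

\begin{prop}
\label{prp:meager}
In $V_{\w_2}$, let $X\sub\Cantor$ be totally imperfect and Hurewicz. For each continuous map $\pi\colon\Cantor\to\Cantor$, the set $\pi[X]$ is meager.
\end{prop}
\begin{proof}
It suffices to prove that the complement of $\pi[X]$ is dense. Indeed, by Lemma~\ref{lem:hur}, the Hurewicz set $\pi[X]$ is then contained in a $\sigma$-compact set that misses a countable dense set. Suppose, then, that $\pi[X]$ contains a basic clopen set. Composing $\pi$ with a map that deletes finitely many coordinates, we may assume that $\pi[X]=\Cantor$.

For each sequence $\cT$ of perfect subsets of $\Cantor$, choose a point outside $X$ from each term of $\cT$. By Lemma~\ref{lem:hur}, there is a sequence $\cK(\cT)$ of compact sets that cover $X$ and miss the chosen points. In particular, no term of $\cK(\cT)$ contains a term of $\cT$. By Lemma~\ref{lem:reflect}, there is an ordinal $\delta$ that is not active, such that $\pi$ is coded in $V_\delta$, and $\cK(\cT)$ is coded in $V_\delta$ whenever $\cT$ is. The model $V_{\delta+1}$ is a Cohen extension of $V_\delta$. Take a point $c\in\Cantor$ in $V_{\delta+1}\sm V_\delta$, a point $x\in X$ with $\pi(x)=c$, and an ordinal $\alpha$ with $\delta<\alpha<\w_2$ and $x\in V_\alpha$.

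In $V_{\delta+1}$, let $\dot x$ be a $\bbP_{\delta+1,\alpha}$-name for $x$, and $p_0$ be a condition of the generic filter forcing that $\pi(\dot x)=c$. Write the set of extensions of $p_0$ as a union of nonempty centered sets $P_1,P_2,\dotsc$, and let $q_i$ be a limit of $\dot x$ along $P_i$. By Lemma~\ref{lem:limit}(1), we have $\pi(q_i)=c$, and thus $q_i\notin V_\delta$.

In $V_\delta$, take a sequence of Cohen names $\dot q_i$ for the points $q_i$, and a Cohen condition $r_0$ of the generic filter forcing that none of them is in $V_\delta$. By Lemma~\ref{lem:limit}(2), the countably many sets $T(\dot q_i,r)$, for $i\in\N$ and $r\le r_0$, are perfect. Let $\cT\in V_\delta$ list them.

Let $K$ be a term of $\cK(\cT)$. It is coded in $V_\delta$, and inclusion of compact sets is absolute. By Lemma~\ref{lem:limit}(1), no extension of $r_0$ forces that $\dot q_i\in K$. Thus, $q_i\notin K$ for all $i$. By the same lemma in $V_{\delta+1}$, no member of any set $P_i$ forces that $\dot x\in K$. Thus, $x\notin K$. But the terms of $\cK(\cT)$ cover $X$. A contradiction.
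\end{proof}

\begin{prop}
\label{prp:small}
In $V_{\w_2}$, let $X\sub\Cantor$ be a set such that $\pi[X]$ is meager for all continuous maps $\pi\colon\Cantor\to\Cantor$. Then $|X|\le\aleph_1$.
\end{prop}
\begin{proof}
Assign to each map $\pi$ a sequence of closed nowhere dense sets that cover $\pi[X]$. Take $\delta$ as in Lemma~\ref{lem:reflect}, for this assignment. Then no map coded in $V_\delta$ sends a point of $X$ to a Cohen real over $V_\delta$. Each point of $X$ lies in some model $V_\alpha$ with $\delta\le\alpha<\w_2$, and $\bbP_{\delta\alpha}$ is steerable in $V_\delta$ (Theorem~\ref{thm:iter}). By Proposition~\ref{prp:cons}(2), we have $X\sub V_\delta$.
\end{proof}

\begin{cor}
\label{cor:small}
In $V_{\w_2}$, every totally imperfect Hurewicz set of real numbers has cardinality at most $\aleph_1$.\qed
\end{cor}

\subsection{Comments for Section~\ref{sec:large}}
Haberl, Szewczak and Zdomskyy~\cite{HSZ} established the assertion of Corollary~\ref{cor:small} in the Miller model and in a model of Goldstern, Judah and Shelah, by bounding the cardinalities of universally meager sets. We need it for iterations that also add point-cofinite subcovers. The scheme of Proposition~\ref{prp:small}, where ground model maps recover generic reals from new reals, goes back to Miller~\cite{Miller}.

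\section{The collapse of the hierarchy}
\label{sec:model}

\subsection{The model}
The following lemma depends only on the iteration below $\alpha$, so we may use it while defining the iteration.

\begin{lem}
\label{lem:determined}
Let $\alpha$ be active, $\beta<\alpha$, and $\cO\in V_\beta$ be a family of open subsets of $\Cantor$. In $V_\alpha$, the family $\cO$ is countably determined.
\end{lem}
\begin{proof}
Work in $V_\alpha$. Let $A\sub(\Cantor)^k$ be a nonempty Borel set disjoint from $(\bigcap\cO)^k$, and let $\varphi\colon\NN\to(\Cantor)^k$ be a continuous map with image $A$. The closed sets
\[
Z_O:=\sset{z\in\NN}{\varphi(z)\notin O^k}\qquad(O\in\cO)
\]
cover $\NN$, and we need to show that countably many of them do.

Let $U$ be the union of the basic open sets that are covered by countably many sets $Z_O$. Then $U$ is so covered, too. Suppose that the closed set $K:=\NN\sm U$ is nonempty. Each set $Z_O\cap K$ is nowhere dense in $K$, since a basic open set whose intersection with $K$ is contained in $Z_O$ is a subset of $U$.

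As $\alpha$ has uncountable cofinality, there is a successor ordinal $\eta$ with $\beta\le\eta<\alpha$ such that $\varphi$ and $K$ are coded in $V_\eta$. All sets $Z_O\cap K$ are coded in $V_\eta$ and, by absoluteness, are nowhere dense in $K$ there. The Cohen extension $V_{\eta+1}$ contains a $V_\eta$-generic filter for every countable forcing notion of $V_\eta$, and in particular for the tree of initial segments of elements of $K$. The generic branch is a point of $K$ that lies in no set $Z_O$. A contradiction.
\end{proof}

A \emph{task} is a pair $(W,\cO)$, where $\cO$ is a family of at most $\aleph_1$ open subsets of $\Cantor$, $W\sub\bigcap\cO$, and $|W|\le\aleph_1$. We define an iteration whose $\alpha$-th iterand is $\bbH(Y_\alpha)$, for a set $Y_\alpha\sub\Cantor$ that is Hurewicz in all finite powers in $V_\alpha$. If $\alpha$ is not active, let $Y_\alpha:=\emptyset$.

At each stage there are at most $\aleph_2$ nice names for tasks. Using standard bookkeeping, we assign to each active ordinal $\alpha<\w_2$ a task from some model $V_\beta$ with $\beta<\alpha$, so that every task of $V_{\w_2}$ is assigned to unboundedly many active ordinals. Let $(W,\cO)$ be assigned to $\alpha$. In $V_\alpha$, proceed as follows:
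\begin{enumerate}
\item If all finite powers of $W$ are Hurewicz, let $Y_\alpha:=W$.
\item If $W$ is Hurewicz but some finite power of $W$ is not, take a set $Y_\alpha$, Hurewicz in all finite powers, with $W\sub Y_\alpha\sub\bigcap\cO$ (Lemma~\ref{lem:determined} and Proposition~\ref{prp:hull}).
\item If $W$ is not Hurewicz, let $Y_\alpha:=\emptyset$.
\end{enumerate}
By Proposition~\ref{prp:HY}, this iteration is as in Convention~\ref{cnv:iter}.

\begin{lem}
\label{lem:down}
In $V_{\w_2}$, we have $\fp=\fb=\aleph_1$. If a set $X\sub(\Cantor)^k$ belongs to $V_\alpha$ and is Hurewicz in $V_{\w_2}$, then it is Hurewicz in $V_\alpha$.
\end{lem}
\begin{proof}
Every real appears before stage $\w_2$. By Theorem~\ref{thm:iter} and Proposition~\ref{prp:cons}(1), the unbounded sets of each model $V_\alpha$ remain unbounded in $V_{\w_2}$. In particular, the $\aleph_1$ functions of the ground model form an unbounded set. If $X$ is not Hurewicz in $V_\alpha$, then in that model there is a continuous map from $X$ onto an unbounded subset of $\NN$. In $V_{\w_2}$, this map is still continuous, and its image is still unbounded.
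\end{proof}

\begin{lem}
\label{lem:prod}
In $V_{\w_2}$, if $X,W\sub\Cantor$ are Hurewicz sets of cardinality at most $\aleph_1$, then $X\times W$ is Hurewicz.
\end{lem}
\begin{proof}
Let $X\times W\sub G=\bigcap_n O_n$, where the sets $O_n$ are open. Let $\cO$ be the family of sections
\[
\sset{y\in\Cantor}{(x,y)\in O_n}\qquad(x\in X,\ n\in\N).
\]
The task $(W,\cO)$ is assigned to some active ordinal $\alpha$. By Lemma~\ref{lem:down}, the set $W$ is Hurewicz in $V_\alpha$, and thus $W\sub Y_\alpha\sub\bigcap\cO$.

Let $C_1,C_2,\dotsc$ be the sequence added at stage $\alpha$, and let $F:=\liminf_n C_n$, computed in $V_{\w_2}$. By Lemma~\ref{lem:generic}, we have $W\sub F$, and each set $O\in\cO$ contains $C_n$ for infinitely many $n$. Thus, $F\sub\bigcap\cO$, and
\[
X\times W\sub X\times F\sub G.
\]
Since $F$ is $\sigma$-compact, the set $X\times F$ is Hurewicz. By Lemma~\ref{lem:hur}, it is contained in a $\sigma$-compact subset of $G$. So is $X\times W$, and the same lemma completes the proof.
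\end{proof}

\subsection{The main theorem}

\begin{thm}
\label{thm:main}
It is consistent, relative to ZFC, that $\fp=\fb=\aleph_1$, $\fc=\aleph_2$, and the following assertions are equivalent for every set of real numbers $X$:
\begin{enumerate}
\item The set $X$ is a $\gamma$-set.
\item The set $X$ is Hurewicz and totally imperfect.
\item The set $X$ is Hurewicz and $|X|\le\aleph_1$.
\end{enumerate}
\end{thm}
\begin{proof}
Work in $V_{\w_2}$. The cardinals were computed above.

$(1)\Rightarrow(2)$: By the implications~\eqref{eq:chain}.

$(2)\Rightarrow(3)$: By Corollary~\ref{cor:small}.

$(3)\Rightarrow(1)$: Since $|X|<\fc$, we may assume that $X\sub\Cantor$. The finite powers of the Cantor space are homeomorphic to it, so by Lemma~\ref{lem:prod} and induction, all finite powers of $X$ are Hurewicz.

Let $\cU$ be a countable $\w$-cover of $X$ by open subsets of $\Cantor$. The task $(X,\emptyset)$ is assigned to an active ordinal $\alpha$ such that $\cU$ is coded in $V_\alpha$. By Lemma~\ref{lem:down}, all finite powers of $X$ are Hurewicz in $V_\alpha$, and thus $Y_\alpha=X$. Let $C_1,C_2,\dotsc$ be the sequence added at this stage. By Lemma~\ref{lem:generic}, there are an infinite set $I\sub\N$ and sets $U_n\in\cU$ with $C_n\sub U_n$ for $n\in I$, and we have $X\sub\liminf_{n\in I}U_n$. As no member of $\cU$ contains $X$, no set is repeated infinitely often. Thus, $\sset{U_n}{n\in I}$ is a point-cofinite subcover of $\cU$.
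\end{proof}

\begin{cor}
\label{cor:collapse}
It is consistent with $\fp=\fb$ that all properties in~\eqref{eq:chain} coincide for sets of real numbers. In particular, Problems~\ref{prb:pb} and~\ref{prb:zfc} have negative answers.\qed
\end{cor}

\begin{cor}
\label{cor:prod}
It is consistent that there are uncountable $\gamma$-sets of real numbers, and that all finite products and all countable unions of $\gamma$-sets of real numbers are $\gamma$-sets.
\end{cor}
\begin{proof}
In our model $\fp=\fb$, and the Crown Theorem provides an uncountable $\gamma$-set. Assertion (3) of Theorem~\ref{thm:main} is preserved by countable unions and, by Lemma~\ref{lem:prod}, by finite products.
\end{proof}

\subsection{Comments for Section~\ref{sec:model}}
The last step in the proof of Theorem~\ref{thm:main}, from Hurewicz powers to the $\gamma$ property, follows the argument of Chodounsk\'y, Repov\v{s} and Zdomskyy~\cite[Theorem~4.3]{CRZ}. The closed set $K$ in Lemma~\ref{lem:determined} is the familiar kernel from the study of covers of analytic sets by closed sets; compare Solecki~\cite{Solecki}.

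Zdomskyy asked whether a totally imperfect Hurewicz set of real numbers can fail to be $\ugg{\id}$~\cite[Problem~3.9]{MHP}. Liu, He and Zhang constructed such a set under the Continuum Hypothesis, and Tsaban did so under $\fb=\fc$; see~\cite[Section~10]{OoI}. By Corollary~\ref{cor:collapse}, the existence of such a set is independent of ZFC.

The Hurewicz property of sets of real numbers is not preserved by finite products in the Miller model~\cite{RZ1}. By work of Repov\v{s} and Zdomskyy~\cite{RZ2}, it is preserved in the Laver model. There, in contrast to Corollary~\ref{cor:prod}, all $\gamma$-sets are countable, and every set of real numbers of cardinality $\aleph_1$ separates $\sogg$ from the $\gamma$ property.

\section{Concluding remarks}

The class of sets in Theorem~\ref{thm:main}(2) cannot be enlarged, because it contains all $\gamma$-sets in every model. The equivalence of (1) and (2) also implies that $\fp=\fb<\fc$, as observed in~\cite{CRZ} for a weaker assertion: If $\fp<\fb$, then a set of cardinality $\fp$ that is not a $\gamma$-set is a counterexample, and if $\fb=\fc$, then Tsaban's sets are counterexamples.

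Within these limits, our method leaves little freedom. It preserves all unbounded sets, so that $\fb=\aleph_1$, and it adds Cohen reals cofinally often, so that $\fd=\fc$. We do not know whether either of the hypotheses $\fb>\aleph_1$ and $\fd=\aleph_1$ provides an $\sogg$ set of real numbers that is not a $\gamma$-set.

\end{document}
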